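\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amsfonts}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\hH}{\widehat{H}}
\newcommand{\br}{\mathbf{r}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\begin{center}
\textbf{\large Exciton binding at all densities and a charge gap\\ for all carbon nanotubes}

\medskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study electrons and holes with the same dispersion law on a lattice tube, interacting through the Coulomb potential. For every value of the coupling, we prove that the energy needed to break a pair is bounded from below by a positive constant, uniformly in the number of pairs and in the length of the tube. Thus there is no exciton Mott transition at zero temperature. The same inequality shows that the half-filled Pariser--Parr--Pople model of any carbon nanotube, including those which are metallic in band theory, has a charge gap that no magnetic field or bond disorder can close.
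\end{abstract}

\tableofcontents

\section{Introduction}

The Coulomb interaction is unusually effective on a tube, because its Fourier transform along the axis diverges logarithmically at small momenta. Cornean, Duclos and Ricaud \cite{CDR} determined what this does to one electron and one hole on a cylinder of small radius $r$: the pair forms an exciton whose binding energy grows like $2\ln^2r$. They emphasized that their two-body operator stands in for a many-electron problem about which little is rigorously known. Two basic questions concerning that problem are the following.

\begin{enumerate}
\item Do excitons survive at positive density? In three dimensions a dense gas of excitons is expected to ionize into a plasma; this is the exciton Mott transition. Bosonization predicts that in one dimension the transition never happens at zero temperature \cite{NO,AO}.
\item Does the interacting tube have a gap at all? The exciton picture starts from a Fermi level lying in a gap, and band theory provides none for armchair tubes, for instance. Physicists have argued that the long range Coulomb force makes these tubes insulating too \cite{KBF,OY,Va}. Gaps which an axial magnetic field cannot close have been observed \cite{De}.
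\end{enumerate}

The published results on charge gaps that we know of belong to three families. For the Hubbard chain there is the Bethe ansatz solution of Lieb and Wu \cite{LW}. An existing band gap persists under weak short range interactions \cite{Ha,DS}. Finally, the half-filled Hubbard model on any graph was recently shown to have a charge gap at sufficiently strong repulsion \cite{Mott}. None of these applies when a weak interaction has to create the gap in a model which is not solvable.

We answer both questions affirmatively for tight-binding models with electron-hole symmetry, at every coupling. If $E(N,M)$ is the lowest energy of $N$ electrons and $M$ holes, we prove that
\begin{equation}\label{intro}
E(N,M)\ge\tfrac12\{E(N,N)+E(M,M)\}+\Delta,\qquad N\ne M,
\end{equation}
where $\Delta>0$ depends only on the strength of the interaction and on the total hopping amplitude through a cross section. No periodicity is assumed. The precise statement is Theorem \ref{main}. The proof has two parts:

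\begin{enumerate}
\item A charged state of very small energy can be localized, at a cost $O(1/\ell)$, so that its polarization is close to $1/2$ in some window of length $\ell$ (Section \ref{sec:search}).
\item If $\ell$ is large, no state of energy $O(1/\ell)$ has such a polarization (Sections \ref{sec:evol} and \ref{sec:twist}). Here we use the Coulomb logarithm.
\end{enumerate}

Several of our tools are borrowed. Viewing states as matrices is Lieb's spin reflection positivity \cite{Li}, which Tian \cite{Ti} used to compare charge and spin gaps; by itself it gives \eqref{intro} with $\Delta=0$. Lemma \ref{polar} is the Kubo--Kishi bound \cite{KK} (see also \cite{Mi}), proved as in \cite{KLS}. Lemma \ref{growth} uses the complex gauge transformations of \cite{MS,KT}, and Lemma \ref{ims} is the IMS localization formula. The twist operator comes from \cite{LSM}, and its use as a test for insulators from \cite{RS}. What we believe to be new is the localization by successive halving, and the combination of a Harnack inequality with analytic continuation in the amplitude of the twist.

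\section{The mathematical model}

Let $\Lambda$ be a finite set of orbitals. The tube is cut into slabs, and the orbital $x$ belongs to the slab $j(x)\in\{1,\dots,L\}$. Let $\F$ be the fermionic Fock space over $\ell^2(\Lambda)$, with annihilation operators $a_x$, and put $n_x=a_x^*a_x$. The electrons and the holes live in the two factors of $\F\otimes\F$. The charge at $x$ is $q_x=n_x\otimes1-1\otimes n_x$, and the Hamiltonian is
\begin{equation}\label{ham}
H=\sum_{x,y}t_{xy}\,a_x^*a_y\otimes1+\sum_{x,y}\overline{t_{xy}}\;1\otimes a_x^*a_y+\frac12\sum_{x,y}v_{xy}\,q_xq_y ,
\end{equation}
where $t$ is Hermitian and $v$ is real symmetric. The \emph{sector} $(N,M)$ is the subspace with $N$ electrons and $M$ holes, and $E(N,M)$ is the lowest eigenvalue of $H$ in it. For $e\le\xi\le\infty$ and $|k|\le\pi$ we set
$$\lambda_\xi(k):=\min\{\ln(e\pi/|k|),\ \ln\xi\}\ge1 .$$
We make two assumptions, with constants $J,\kappa>0$.

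\medskip
\noindent{\bf (H1)} We have $t_{xy}=0$ if $|j(x)-j(y)|\ge2$, and for every $j$,
$$\sum_{j(x)=j+1,\ j(y)=j}|t_{xy}|\le J.$$

\noindent{\bf (H2)} For every $u\in\R^\Lambda$, with $\hat u(k):=\sum_xu_xe^{-ikj(x)}$,
$$\langle u,vu\rangle\ge\kappa\int_{-\pi}^{\pi}\lambda_\xi(k)\,|\hat u(k)|^2\,\frac{dk}{2\pi}.$$

The parameter $\xi$ is a screening length. The unscreened interaction has $\xi=\infty$, as we now verify.

\subsection{The Coulomb potential on a tube}

Let the orbitals sit at points $\br_x\in\R^3$ within distance $r$ of the first coordinate axis. We take the range of the hopping as unit of length, assume that the mutual distances are at least $d\in(0,1]$, and let $j(x)$ be the integer part of the first coordinate of $\br_x$. A slab contains at most $m_0=m_0(r,d)$ points, so (H1) holds with $J=m_0^2\max|t_{xy}|$.

\begin{proposition}\label{coulomb}
Let $v_{xy}=g\{V(\br_x-\br_y)+u_0\delta_{xy}\}$ with $g>0$, $u_0\ge0$ and $V(\br)=\int_{\R^3}\tilde V(p)e^{ip\cdot\br}dp$. Assume that $\tilde V$ is even, non-negative and integrable, and that
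$$\tilde V(p)\ge c_0\,(|p|^2+\xi^{-2})^{-1}\quad\mbox{for }|p|\le1,\qquad c_0>0 .$$
Assume also that either $u_0>0$, or $\tilde V$ has a positive infimum on every ball. Then {\rm (H2)} holds with $\kappa=cg$, where $c>0$ depends only on $r,d,c_0$, and on $u_0$ or these infima.
\end{proposition}

\begin{proof}
We may take $g=1$. We first claim that $v\ge c_1>0$. This is clear if $u_0>0$. Otherwise, choose an even Schwartz function $\eta$ with $\eta(0)=1$ and with a compactly supported Fourier transform. For $s$ large, depending only on $d$, the matrix $\eta(s(\br_x-\br_y))$ is at least $1/2$ by diagonal dominance. Since $\tilde V$ dominates a positive multiple of the Fourier transform of $\eta(s\,\cdot)$, the claim follows.

Write $\br_x=(j(x),0,0)+\rho_x$ with $|\rho_x|\le r+1$, and put $\tilde u(p)=\sum_xu_xe^{-ip\cdot\br_x}$. Summing over multi-indices $\beta\ne0$, we have
$$\tilde u(p)-\hat u(p_1)=\sum_{\beta\neq0}\frac{(-ip)^\beta}{\beta!}\sum_xu_x\rho_x^\beta e^{-ip_1j(x)} .$$
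By Plancherel's identity, the inner sum has norm at most $\sqrt{2\pi m_0}\,(r+1)^{|\beta|}\|u\|$ in $L^2(-\pi,\pi)$. As $|p^\beta|\le|p|$ for $|p|\le1$, we obtain
$$\int_{|p|\le1}|\tilde u(p)-\hat u(p_1)|^2\,|p|^{-2}dp\le C\|u\|^2 .$$
Now $\langle u,vu\rangle$ dominates both $\int\tilde V|\tilde u|^2$ and $c_1\|u\|^2$. Hence
$$C\langle u,vu\rangle\ge\int_{|p|\le1}\frac{|\hat u(p_1)|^2}{|p|^2+\xi^{-2}}\,dp=\pi\int_{-1}^1|\hat u(k)|^2\ln\frac{1+\xi^{-2}}{k^2+\xi^{-2}}\,dk .$$
For $|k|\le1$ the last logarithm is at least $\lambda_\xi(k)-3$, while $\lambda_\xi(k)\le3$ for $|k|>1$. Since $\int_{-\pi}^\pi|\hat u|^2\le2\pi m_0\|u\|^2\le C\langle u,vu\rangle$, we get (H2).
\end{proof}

Here are two examples with $\xi=\infty$.
\begin{enumerate}
\item The potential of \cite{CDR} restricted to the atoms: $v_{xy}=g/|\br_x-\br_y|$ for $x\ne y$, with any constant on-site value larger than $2g/d$. By Newton's theorem we can take for $V$ the interaction of two unit charges spread on spheres of radius $d/2$. Then $\tilde V(p)$ is a positive multiple of $\sin^2(|p|d/2)/|p|^4$.
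\item The Ohno potential $V(\br)=(|\br|^2+a^2)^{-1/2}$, $a>0$, which is the usual choice for carbon. Here $\tilde V(p)$ is a positive multiple of $\int_0^\infty s^{-2}e^{-sa^2-|p|^2/4s}ds$, and $u_0=0$ is allowed.
\end{enumerate}
If a spin label is added to the orbitals and $v$ depends only on the positions, (H2) remains true.

\subsection{The polarization}

Until Section \ref{sec:main} we assume (H1) and (H2) with $J=1$. For $f:\Z\to\mathbb C$ and $j\in\Z$ define the commuting operators
$$q(f):=\sum_xf(j(x))\,q_x,\qquad h_j:=\sum_{j(x)\le j}q_x .$$
The \emph{polarization} $h_j$ has integer spectrum. In the sector $(N,M)$ it equals $0$ for $j\le0$ and $N-M$ for $j\ge L$. By (H1),
\begin{equation}\label{decomp}
H=H_0+\sum_{j=1}^{L-1}(\Gamma_j+\Gamma_j^*),\qquad\|\Gamma_j\|\le2,
\end{equation}
where $H_0$ commutes with every $h_i$, and $\Gamma_j$ moves one unit of charge from the slab $j$ to the slab $j+1$. Thus $\Gamma_j$ lowers $h_j$ by one and commutes with the other $h_i$.

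For real $f\in\ell^2(\Z)$ we write $\nabla f(j)=f(j+1)-f(j)$, $\hat f(k)=\sum_jf(j)e^{-ikj}$, and
$$\|f\|_*^2:=\frac1\kappa\int_{-\pi}^\pi\frac{|\hat f(k)|^2}{\lambda_\xi(k)}\,\frac{dk}{2\pi}.$$
From (H2) and the Cauchy--Schwarz inequality, $|\sum_xf(j(x))u_x|\le\|f\|_*\|v^{1/2}u\|$ for all $u$. Therefore there is a vector $c(f)\in\R^\Lambda$, linear in $f$, such that
\begin{equation}\label{cf}
f(j(x))=(v^{1/2}c(f))_x,\qquad\|c(f)\|\le\|f\|_* .
\end{equation}

\subsection{States as matrices}

Using the occupation number basis, we identify $\psi\otimes\phi$ with the matrix $\psi\phi^T$. A state is then an operator $X$ on $\F$, with $\langle X,Y\rangle=\Tr X^*Y$, and $\|X\|$ is the Hilbert--Schmidt norm. We have $q_xX=[n_x,X]$ and
\begin{equation}\label{matrix}
HX=KX+XK+\frac12\sum_{\alpha\in\Lambda}[Z_\alpha,[Z_\alpha,X]],
\end{equation}
where $K=\sum t_{xy}a_x^*a_y$ and $Z_\alpha=\sum_x(v^{1/2})_{\alpha x}n_x$. Define, in the sector $(N,M)$,
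$$\hH:=H-\tfrac12\{E(N,N)+E(M,M)\},$$
and put $\E(X):=\langle X,\hH X\rangle$. The operator $\hH$ still has the forms \eqref{decomp} and \eqref{matrix}, since we only subtract from $K$ a real function of the particle number. Note that $\E(X^*)=\E(X)$ and $E(N,M)=E(M,N)$. As usual, $|X|=(X^*X)^{1/2}$.

\begin{lemma}\label{polar}
For every $X$ and every real $f\in\ell^2(\Z)$ we have
$$\E(|X|)+\E(|X^*|)\le2\E(X),\qquad\hH+q(f)\ge-\tfrac12\|f\|_*^2 .$$
In particular, $\hH\ge0$.
\end{lemma}

\begin{proof}
Let $X=\sum_is_i|u_i\rangle\langle w_i|$ be a singular value decomposition. For Hermitian $A$ and $B$,
\begin{align*}
2\Tr(X^*AXB)&=2\sum_{i,m}s_is_m\langle u_i,Au_m\rangle\langle w_m,Bw_i\rangle\\
&\le\Tr(|X^*|A|X^*|A)+\Tr(|X|B|X|B).
\end{align*}
Expanding the squares, we deduce
\begin{equation}\label{kls}
\|AX-XB\|^2\ge\tfrac12\|[A,|X^*|]\|^2+\tfrac12\|[B,|X|]\|^2 .
\end{equation}
Let $c=c(f)$, and let $\widehat K$ be the modified $K$. Completing the square gives
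$$\langle X,(\hH+q(f)+\tfrac12\|c\|^2)X\rangle=\Tr\widehat K(XX^*+X^*X)+\frac12\sum_\alpha\|(Z_\alpha+c_\alpha)X-XZ_\alpha\|^2 .$$
By \eqref{kls} the right hand side is at least $\frac12\{\E(|X|)+\E(|X^*|)\}$. The choice $f=0$ proves the first claim. If $X$ is in the sector $(N,M)$, then $|X^*|$ and $|X|$ are in the sectors $(N,N)$ and $(M,M)$, where $\hH\ge0$ by definition. This proves the second claim, because $\hH+q(f)$ preserves the sectors.
\end{proof}

\section{The evolution in an external potential}\label{sec:evol}

A \emph{potential} is a bounded measurable map $B:[0,\infty)\to\ell^2(\Z)$ with bounded support. We denote by $S_T(B)$ the propagator, from time $0$ to time $T$, of
$$\psi'(s)=\{-\hH+iq(B(s))\}\psi(s).$$
It is a contraction if $B$ is real, and $z\mapsto S_T(B+zA)$ is entire. For real potentials we put
$$R(B):=\int_0^\infty\|B(s)\|_*^2\,ds,\qquad G(\chi):=\int_0^\infty\|\nabla\chi(s)\|_{\ell^2}^2\,ds .$$

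\subsection{Complex potentials}

\begin{lemma}\label{growth}
Let $B,D,\chi$ be real potentials, with $\chi$ Lipschitz in $s$ and $|\nabla\chi|\le a$ everywhere. Then
$$\big\|e^{q(\chi(T))}\,S_T\big(B+i(D+\chi')\big)\,e^{-q(\chi(0))}\big\|\le\exp\big\{\tfrac12R(D)+2e^aG(\chi)\big\}.$$
\end{lemma}

\begin{proof}
If $\psi$ solves the equation with potential $B+i(D+\chi')$, then $\phi=e^{q(\chi)}\psi$ solves
$$\phi'=-\{e^{q(\chi)}\hH e^{-q(\chi)}+q(D)-iq(B)\}\phi .$$
The conjugation multiplies $\Gamma_j$ by $e^{\nabla\chi(j)}$ and $\Gamma_j^*$ by $e^{-\nabla\chi(j)}$. The Hermitian part of the operator in braces is therefore
$$\hH+q(D)+\sum_j(\cosh\nabla\chi(j)-1)(\Gamma_j+\Gamma_j^*)\ge-\tfrac12\|D\|_*^2-2e^a\|\nabla\chi\|_{\ell^2}^2,$$
by Lemma \ref{polar}. Now integrate the resulting differential inequality for $\|\phi\|^2$.
\end{proof}

\subsection{A Harnack inequality}

Fix a state $X$ with $\|X\|=1$, and form the block matrices
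$$Y_\pm:=\begin{pmatrix}|X^*|&\pm X\\ \pm X^*&|X|\end{pmatrix}=\sum_is_i\,|u_i\oplus(\pm w_i)\rangle\langle u_i\oplus(\pm w_i)|\ \ge0 .$$
Operators on states will act on such matrices block by block. We have $\|Y_\pm\|=2$ and $\langle Y_-,Y_+\rangle=0$. Lemma \ref{polar} gives $\langle Y_-,\hH Y_-\rangle\le4\E(X)$, and since $(1-e^{-x})^2\le x$ for $x\geq0$,
\begin{equation}\label{slow}
\|(1-e^{-s\hH})Y_-\|\le2\sqrt{s\,\E(X)} .
\end{equation}
Our main object is the overlap
$$\Phi_T(B):=\langle Y_-,S_T(B)Y_+\rangle .$$
It vanishes at $T=0$. If $B$ is real and vanishes after the time $T$, then $S_{T'}(B)=e^{-(T'-T)\hH}S_T(B)$ for $T'\ge T$, and \eqref{slow} implies
\begin{equation}\label{extend}
|\Phi_{T'}(B)-\Phi_T(B)|\le4\sqrt{T'\E(X)} .
\end{equation}

\begin{lemma}\label{harnack}
For real potentials $A$ and $B$ we have $0\le\Phi_T(B)\le4$ and
$$\Phi_T(B+A)^2\le e^{R(A)}\,\Phi_T(B)\,\Phi_T(B+2A).$$
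\end{lemma}

\begin{proof}
The bound $|\Phi_T(B)|\le4$ holds because $S_T(B)$ is a contraction. Divide $[0,T]$ into intervals of length $\delta$, and let $B_m$ be the integral of $B$ over the $m$-th one. Put $W=\frac12\sum v_{xy}q_xq_y$. Up to an error $O(\delta^2)$, the propagator over this interval is the product of the map $X\mapsto e^{-\delta\widehat K}Xe^{-\delta\widehat K}$ and of
$$e^{-\delta W+iq(B_m)}:\ X\mapsto\mathbb E\big[e^{i\sqrt\delta\,\gamma_m\cdot Z}Xe^{-i\sqrt\delta\,\gamma_m\cdot Z}\big].$$
Here $\gamma_m$ is a Gaussian vector in $\R^\Lambda$ with unit covariance and mean $c(B_m)/\sqrt\delta$. For fixed $\gamma=(\gamma_m)_m$, the product of all these maps has the form $X\mapsto O_\gamma XO_\gamma^*$, where $O_\gamma$ does not depend on $B$. Thus $\Phi_T(B)$ is the limit, as $\delta\to0$, of
$$\int\Tr\big\{Y_-(O_\gamma\oplus O_\gamma)Y_+(O_\gamma\oplus O_\gamma)^*\big\}\,p_B(\gamma)\,d\gamma ,$$
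with $p_B$ the product of the Gaussian densities. The trace is non-negative because $Y_\pm\ge0$. Moreover,
$$p_{B+A}^2=\exp\Big\{\sum_m\|c(A_m)\|^2/\delta\Big\}\,p_B\,p_{B+2A},$$
and the exponent is at most $R(A)$ by \eqref{cf} and Jensen's inequality. The Cauchy--Schwarz inequality ends the proof.
\end{proof}

We will need potentials for which $R(A)$ is far too large for this lemma to be useful directly. We therefore apply it to a small multiple of $A$, and continue analytically.

\begin{lemma}\label{circles}
Let $A,B$ be real potentials, $\nu\ge4$ and $Q\ge0$. Assume that $R(A)\le\nu^4$, that $\Phi_T(B)\le1$, and that $\|S_T(B+zA)\|\le e^Q$ for $|z|\le3$. Then
$$\Phi_T(B+A)\le4e^Q\,\Phi_T(B)^{1/(9\ln\nu)} .$$
\end{lemma}

\begin{proof}
The function $f(z)=\Phi_T(B+zA)$ is entire, and $|f|\le4e^Q$ for $|z|\le3$. For real $|x|\le\nu^{-2}$, Lemma \ref{harnack} gives $f(x)^2\le4ef(0)$, so $|f(x)|\le4f(0)^{1/2}$. Substitute $z=(w+w^{-1})/(2\nu^2)$. The circle $|w|=1$ is mapped onto $[-\nu^{-2},\nu^{-2}]$, the circle $|w|=4\nu^2$ into $\{|z|\le3\}$, and $z=1$ corresponds to some $w_1\in(1,2\nu^2)$. Hadamard's three circles theorem yields
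$$f(1)\le\big(4f(0)^{1/2}\big)^\omega\big(4e^Q\big)^{1-\omega},\qquad\omega=\frac{\ln(4\nu^2/w_1)}{\ln(4\nu^2)}\ge\frac{\ln2}{3\ln\nu}\ge\frac2{9\ln\nu}.$$
Since $f(0)\le1$, the claim follows.
\end{proof}

\section{The twist operator on low lying states}\label{sec:twist}

The following proposition is the central estimate of the paper. It will be applied to a sawtooth function $\theta$ of width $\ell$.

\begin{proposition}\label{twist}
For every $b\ge1$ there exists $\nu_0(b)$ with the following property. Let $\ell\le\xi$ be such that $\nu:=\ln\ell\ge\max\{\nu_0(b),\kappa^{-7}\}$. Let $\theta\in\ell^2(\Z)$ be real and satisfy
\begin{equation}\label{theta}
|\hat\theta(k)|\le b\,m(k),\qquad m(k):=\min\{\ell,|k|^{-1}\}.
\end{equation}
Then every $X$ with $\|X\|=1$ and $\E(X)\le\nu^{1/4}/\ell$ obeys
$$\re\langle X,e^{iq(\theta)}X\rangle>-\tfrac18 .$$
\end{proposition}

Throughout this section, $C$ depends only on $b$, and $\nu$ is taken large in terms of $b$ only. The constant $\kappa$ enters solely through $\kappa^{-1}\le\nu^{1/7}$. Since (H2) becomes weaker when $\xi$ decreases, we may assume $\xi=\ell$. We write $\lambda=\lambda_\ell$, so that $1\le\lambda\le\nu$.

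\subsection{Splitting the twist into pulses}

Introduce the three scales
$$T_1=\ell e^{-\nu^{2/3}},\qquad T_2=\ell e^{-\nu^{1/3}},\qquad T_3=2\ell\,\nu^{-1/2},$$
which satisfy $\sqrt\ell\le T_1\le T_2\le T_3$, and the three sets of momenta
$$I_1=\{T_1^{-1}<|k|\le\pi\},\quad I_2=\{T_2^{-1}<|k|\le T_1^{-1}\},\quad I_3=\{|k|\le T_2^{-1}\}.$$
We have $\lambda(k)=\ln(e\pi/|k|)$ on $I_1$, and $\lambda\ge\nu/2$ on $I_2\cup I_3$. The numbers $Q_i:=\int_{I_i}m\lambda^{-1/2}dk$ therefore obey
\begin{equation}\label{Qi}
Q_1\le4\nu^{1/2},\qquad Q_2\le3\nu^{1/6},\qquad Q_3\le6\nu^{-1/6}.
\end{equation}
These bounds express the gain due to the Coulomb logarithm. We also have
\begin{equation}\label{logint}
\int_{I_1\cup I_2}\frac{dk}{2\pi|k|}\le\nu .
\end{equation}

We spread each Fourier mode of $\theta$ over a short time $\tau(k)$, or over a longer time $\sigma(k)$, where
$$\tau(k):=\nu^{-2}|k|^{-1},\qquad\sigma(k):=m(k)\lambda(k)^{-1/2}.$$
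Note that $\tau\le\sigma$ on $I_1\cup I_2$, and that $\sigma\le T_i$ on $I_i$ for $i=1,2,3$. Define real potentials $A_1,A_2$ and $B_1,B_2,B_3$ by
$$\hat A_i(k,s)=\hat\theta(k)\,1_{I_i}(k)\,\frac{1_{\{s<\tau(k)\}}}{\tau(k)},\qquad\hat B_i(k,s)=\hat\theta(k)\,1_{I_i}(k)\,\frac{1_{\{s<\sigma(k)\}}}{\sigma(k)} .$$
Those with index $i$ vanish after the time $T_i$.

\begin{lemma}\label{pulse}
For $i=1,2$ we have $R(A_i)\le\nu^4$. Moreover, for every real potential $B$,
$$\|S_{T_i}(B+zA_i)\|\le\exp(C\nu^{1/7}Q_i),\qquad|z|\le3 .$$
\end{lemma}

\begin{proof}
By \eqref{theta} and \eqref{logint},
$$R(A_i)=\frac1\kappa\int_{I_i}\frac{|\hat\theta|^2}{\lambda\tau}\frac{dk}{2\pi}\le b^2\nu^{3+1/7}\le\nu^4 .$$
In the same way,
\begin{equation}\label{RB}
R(B_i)=\frac1\kappa\int_{I_i}\frac{|\hat\theta|^2}{\lambda\sigma}\frac{dk}{2\pi}\le b^2\nu^{1/7}Q_i,\qquad i=1,2,3 .
\end{equation}
Let $\chi(s)=\int_0^s(A_i-B_i)$. It vanishes at $s=0$ and $s=T_i$, and $|\hat\chi(k,s)|\le|\hat\theta(k)|1_{I_i}(k)1_{\{s<\sigma(k)\}}$. Since $|k\hat\theta(k)|\le b$, we get $|\nabla\chi|\le b$ and $G(\chi)\le b^2Q_i$. For $z=x+iy$ we write
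$$B+zA_i=(B+xA_i)+i(yB_i+y\chi')$$
and apply Lemma \ref{growth}.
\end{proof}

The next lemma says that the two short pulses together almost reproduce the twist.

\begin{lemma}\label{rest}
With $A=A_1+A_2$ we have $\|S_{T_3}(A)-e^{-T_3\hH}e^{iq(\theta)}\|\le1/32$.
\end{lemma}

\begin{proof}
The operator to be estimated is $F(1)-F(0)$, where
$$F(z):=S_{T_3}(zA)\,e^{i(1-z)q(\theta)}$$
is entire. This time let $\chi(s)=-\theta+\int_0^s(A+B_3)$. Then $\chi(0)=-\theta$, $\chi(T_3)=0$, and
$$|\hat\chi(k,s)|\le|\hat\theta(k)|\,\big\{1_{I_1\cup I_2}(k)1_{\{s<\tau(k)\}}+1_{I_3}(k)1_{\{s<\sigma(k)\}}\big\}.$$
Hence $|\nabla\chi|\le b$, and $G(\chi)\le b^2(\nu^{-1}+Q_3)$ by \eqref{logint}. For $z=x+iy$,
$$F(z)=S_{T_3}\big(xA+i(-yB_3+y\chi')\big)\,e^{-q(y\chi(0))}\,e^{i(1-x)q(\theta)},$$
and the last factor is unitary. Lemma \ref{growth}, \eqref{Qi} and \eqref{RB} give
$$\|F(z)\|\le\exp(C\nu^{1/7-1/6})\le2,\qquad|z|\le65 .$$
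By Cauchy's estimates, $\|F(1)-F(0)\|\le2\sum_{p\ge1}65^{-p}=1/32$.
\end{proof}

\subsection{Proof of Proposition \ref{twist}}

We insert the two pulses one after the other. By \eqref{extend},
$$\Phi_{T_1}(0)\le4\nu^{1/8}e^{-\nu^{2/3}/2}\le e^{-\nu^{2/3}/3}.$$
Lemmas \ref{circles} and \ref{pulse}, with $B=0$ and the pulse $A_1$, then imply
$$\Phi_{T_1}(A_1)\le4\exp\Big\{C\nu^{1/2+1/7}-\frac{\nu^{2/3}}{27\ln\nu}\Big\}\le e^{-\nu^{1/3}},$$
because $\frac12+\frac17<\frac23$. A second use of \eqref{extend} gives
$$\Phi_{T_2}(A_1)\le e^{-\nu^{1/3}}+4\nu^{1/8}e^{-\nu^{1/3}/2}\le e^{-\nu^{1/3}/3}.$$
The same two lemmas, now with $B=A_1$ and the pulse $A_2$, give
$$\Phi_{T_2}(A_1+A_2)\le4\exp\Big\{C\nu^{1/6+1/7}-\frac{\nu^{1/3}}{27\ln\nu}\Big\}\le\frac1{16},$$
because $\frac16+\frac17<\frac13$.

Put $U=e^{iq(\theta)}$. We use in turn \eqref{slow}, Lemma \ref{rest} and \eqref{extend}, together with $T_3\E(X)\le2\nu^{-1/4}$:
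\begin{align*}
|\langle Y_-,UY_+\rangle|&\le|\langle Y_-,e^{-T_3\hH}UY_+\rangle|+4\sqrt{T_3\E(X)}\\
&\le\Phi_{T_3}(A_1+A_2)+\tfrac18+4\sqrt{T_3\E(X)}\\
&\le\tfrac1{16}+\tfrac18+8\sqrt2\,\nu^{-1/8}<\tfrac14 .
\end{align*}
On the other hand, $U$ acts on matrices as conjugation by a unitary. Thus $\langle X^*,UX^*\rangle$ is the complex conjugate of $\langle X,UX\rangle$, and
$$\langle Y_-,UY_+\rangle=\langle|X^*|,U|X^*|\rangle+\langle|X|,U|X|\rangle-2\re\langle X,UX\rangle .$$
The first two terms are traces of products of two positive matrices, so they are non-negative. It follows that $-2\re\langle X,UX\rangle<1/4$. \qed

\section{Reduction of the charge gap to a local problem}\label{sec:search}

An \emph{average} is an operator $P=\sum_jw_jh_j$, where $w$ is a finitely supported probability vector on $\Z$. It has \emph{width} $\ell$ if $w$ is supported in $\{a,\dots,a+\ell-1\}$ for some $a$. It is a \emph{block average} if $w$ is uniform on such a set.

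For an average of width $\ell$ we have $2\pi P=2\pi h_a+q(\theta)$, where $\theta(i)=0$ for $i\le a$ and $\theta(i)=2\pi\sum_{j\ge i}w_j$ for $i>a$. Clearly $\|\theta\|_{\ell^1}\le2\pi\ell$ and $\|\nabla\theta\|_{\ell^1}\le4\pi$. Since $h_a$ has integer spectrum and $|e^{ik}-1|\ge2|k|/\pi$, we conclude that
\begin{equation}\label{saw}
e^{2\pi iP}=e^{iq(\theta)},\quad\mbox{where $\theta$ satisfies \eqref{theta} with $b=20$.}
\end{equation}

We say that $|P-p|\le\varepsilon$ \emph{holds on} $X$ if $X$ lies in the corresponding spectral subspace of $P$. This property is preserved when $X$ is multiplied by a function of the $h_j$, and so is the sector of $X$.

\begin{lemma}\label{ims}
For $\varepsilon>0$ there are real functions $\varphi_p$, $p\in\varepsilon\Z$, supported in $[p-\varepsilon,p+\varepsilon]$ and with $\sum_p\varphi_p^2=1$, such that for every block average $P$ over $d$ points and every unit vector $X$,
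$$\sum_p\E(\varphi_p(P)X)\le\E(X)+\frac5{d\varepsilon^2}.$$
In particular, one of the nonzero vectors $\varphi_p(P)X$ has, after normalization, an energy not exceeding the right hand side.
\end{lemma}

\begin{proof}
Take $\varphi_p(s)=\cos(\pi(s-p)/2\varepsilon)$ for $|s-p|\le\varepsilon$, and zero elsewhere. Then $\sum_p(\varphi_p')^2=(\pi/2\varepsilon)^2$ almost everywhere, so
$$0\le1-\sum_p\varphi_p(s-w_j)\varphi_p(s)=\frac12\sum_p\{\varphi_p(s-w_j)-\varphi_p(s)\}^2\le\frac{\pi^2w_j^2}{8\varepsilon^2}.$$
We have $\varphi_p(P)\Gamma_j=\Gamma_j\varphi_p(P-w_j)$. By \eqref{decomp}, the operator $\sum_p\varphi_p(P)\hH\varphi_p(P)-\hH$ thus has norm at most $\frac{\pi^2}{2\varepsilon^2}\sum_jw_j^2\le5/(d\varepsilon^2)$.
\end{proof}

In a charged sector the polarization has to pass from $0$ to a nonzero integer somewhere along the tube. We locate this place by successive halving. The total cost does not depend on $L$, because averages over long blocks are cheap to localize.

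\begin{proposition}\label{search}
Let $\ell\ge4$ be a power of two, and let $X$ be a unit vector in a sector with $N>M$. Then there exist a unit vector $X'$ and an average $P$ of width $\ell$ such that $|P-\frac12|\le\frac16$ holds on $X'$, and
$$\E(X')\le\E(X)+2\cdot10^6/\ell .$$
\end{proposition}

\begin{proof}
For $i\ge0$ put $d_i=2^i\ell/4$, $\varepsilon_i=2^{-i/4}/100$ and $e_i=2\sum_{m>i}\varepsilon_m$. We prove by downward induction on $i$ that there exist a unit vector $X_i$, and a convex combination $P^{(i)}$ of the averages over four consecutive blocks of length $d_i$, such that
$$|P^{(i)}-\tfrac12|\le e_i\ \mbox{ on }X_i,\qquad\E(X_i)\le\E(X)+\sum_{m>i}\frac{20}{d_m\varepsilon_m^2}.$$

If $d_i\ge L$, take $X_i=X$ and the four blocks which make up $(-d_i,3d_i]$. The first average equals $0$ and the last equals $N-M\ge1$. A suitable convex combination therefore equals $1/2$.

Assume the statement for some $i\ge1$, and write $P^{(i)}=\sum_{m=1}^4\mu_mP_m$, with the blocks in their natural order. Apply Lemma \ref{ims} four times with $\varepsilon=\varepsilon_i$. We get numbers $p_1,\dots,p_4$ and a unit vector $X_{i-1}$ with the required energy bound, on which $|P_m-p_m|\le\varepsilon_i$ for all $m$. Let $p=\sum_m\mu_mp_m$. Both $|P^{(i)}-p|\le\varepsilon_i$ and $|P^{(i)}-\frac12|\le e_i$ hold on $X_{i-1}$, hence $|p-\frac12|\le e_i+\varepsilon_i$.

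The number $p$ lies between the smallest and the largest $p_m$. So it lies between two consecutive ones: $p=sp_m+(1-s)p_{m+1}$ with $0\le s\le1$. Define $P^{(i-1)}=sP_m+(1-s)P_{m+1}$. This is a convex combination of the averages over four consecutive blocks of length $d_{i-1}$. On $X_{i-1}$ it satisfies $|P^{(i-1)}-\frac12|\le e_i+2\varepsilon_i=e_{i-1}$, which completes the induction.

Finally take $i=0$. We have $4d_0=\ell$, $e_0<1/6$, and
$$\sum_{m\ge1}\frac{20}{d_m\varepsilon_m^2}=\frac{8\cdot10^5}{\ell}\sum_{m\ge1}2^{-m/2}\le\frac{2\cdot10^6}\ell .\qedhere$$
\end{proof}

\section{The main theorem and its consequences}\label{sec:main}

We now return to a general $J$, and introduce the many-electron Hamiltonian of the tube. The hopping is called \emph{bipartite} if there are signs $\epsilon_x=\pm1$ such that $t_{xy}=0$ whenever $\epsilon_x=\epsilon_y$. Nearest neighbour hopping on a carbon nanotube of any chirality has this property. The moduli and phases of the $t_{xy}$ are unrestricted, which allows for strain, bond disorder and orbital magnetic fields. The Pariser--Parr--Pople Hamiltonian, with a Zeeman field $\beta\in\R$, is
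\begin{align*}
H_{\rm PPP}={}&\sum_{x,y}\sum_{s=\uparrow,\downarrow}t_{xy}c_{xs}^*c_{ys}+\beta(N_\uparrow-N_\downarrow)\\
&+\frac12\sum_{x,y}v_{xy}(n_{x\uparrow}+n_{x\downarrow}-1)(n_{y\uparrow}+n_{y\downarrow}-1).
\end{align*}
Let $E_{\rm PPP}(\mathcal N)$ be its lowest eigenvalue with $\mathcal N$ electrons. The neutral tube has $\mathcal N=|\Lambda|$, and the polarization is defined with $q_x=n_{x\uparrow}+n_{x\downarrow}-1$.

\begin{theorem}\label{main}
There is a numerical constant $C_0$ with the following property. Assume {\rm (H1)} and {\rm (H2)}, put
$$\ell_*:=C_0\exp\{(J/\kappa)^7\},\qquad\Delta:=J/\ell_*,$$
and suppose that $\ell_*\le\xi\le\infty$.

{\rm (i)}. For all $N\ne M$,
$$E(N,M)\ge\tfrac12\{E(N,N)+E(M,M)\}+\Delta .$$
In particular, the binding energy of an exciton in the presence of any number $N<|\Lambda|$ of other pairs satisfies
$$E(N+1,N)+E(N,N+1)-E(N+1,N+1)-E(N,N)\ge2\Delta .$$

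{\rm (ii)}. If the hopping is bipartite, then $E_{\rm PPP}(\mathcal N)\ge E_{\rm PPP}(|\Lambda|)+\Delta$ for every $\mathcal N\ne|\Lambda|$ and every $\beta$. In particular, the charge gap satisfies
$$E_{\rm PPP}(|\Lambda|+1)+E_{\rm PPP}(|\Lambda|-1)-2E_{\rm PPP}(|\Lambda|)\ge2\Delta .$$

{\rm (iii)}. For every $\gamma>0$ there exists $\ell_\gamma$, depending only on $\gamma$ and $J/\kappa$, such that every block average $P$ over $\ell$ points, with $\ell_\gamma\le\ell\le\xi$, satisfies
$$\re\langle\Omega,e^{2\pi iP}\Omega\rangle\ge1-\gamma .$$
Here $\Omega$ is any normalized ground state of $H$ in a sector $(N,N)$ or, in the bipartite case, of $H_{\rm PPP}$ with $|\Lambda|$ electrons.
\end{theorem}

\begin{proof}
Dividing the Hamiltonians by $J$, we may assume $J=1$.

(i). Fix a number $\nu_1\ge\nu_0(20)$ with $\nu_1^{1/4}\ge1+2\cdot10^6$, and set $C_0=2e^{\nu_1}$. Let $\ell$ be the smallest power of two with $\nu=\ln\ell\ge\max\{\nu_1,\kappa^{-7}\}$. Then $\ell\le\ell_*\le\xi$.

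By symmetry we may take $N>M$. Suppose that this sector contains a unit vector $X$ with $\E(X)\le1/\ell$. Proposition \ref{search} provides a unit vector $X'$ with $\E(X')\le\nu^{1/4}/\ell$, and an average $P$ of width $\ell$ such that
$$\re\langle X',e^{2\pi iP}X'\rangle\le\cos(2\pi/3)=-\tfrac12 .$$
In view of \eqref{saw}, this contradicts Proposition \ref{twist}. Therefore $\hH>1/\ell\ge\Delta$ in the sector $(N,M)$.

(ii). Take $c_{x\uparrow}$ and $\epsilon_xc_{x\downarrow}^*$ as the annihilation operators of electrons and of holes. Since $t$ is bipartite, $H_{\rm PPP}$ becomes $H+\beta(N+M-|\Lambda|)$. The two definitions of $q_x$ agree, and $\mathcal N=|\Lambda|+N-M$. The Zeeman term is affine in $N+M$, so (i) also holds for the sector energies $E_\beta(N,M)$ of this operator. For $N\ne M$ we get
$$E_\beta(N,M)\ge\min_{N'}E_\beta(N',N')+\Delta=E_{\rm PPP}(|\Lambda|)+\Delta .$$

(iii). In both cases $\E(\Omega)=0$. Fix $0<\eta\le1/2$ and apply Lemma \ref{ims} with $\varepsilon=\eta/50$. The vectors $\Omega_p=\varphi_p(P)\Omega$ satisfy $\sum_p\E(\Omega_p)\le5/(\ell\varepsilon^2)$.

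Call $p$ bad if ${\rm dist}(p,\Z)\ge\eta$. For a bad $p$ there is an integer $1\le m\le1/\eta$ with $mp\in[\frac13,\frac23]+\Z$. Then $\cos(2\pi mP)\le-\frac12+\frac{2\pi}{50}<-\frac18$ on $\Omega_p$. Let $\nu=\ln\ell\ge\max\{\nu_0(20/\eta),\kappa^{-7}\}$. Proposition \ref{twist}, applied to $m\theta$ with $\theta$ as in \eqref{saw}, forces $\E(\Omega_p)\ge\nu^{1/4}\|\Omega_p\|^2/\ell$. As $\hH\ge0$, the bad $p$ have total weight $\sum\|\Omega_p\|^2\le5\varepsilon^{-2}\nu^{-1/4}$.

For the other $p$ we have ${\rm dist}(P,\Z)\le2\eta$ on $\Omega_p$. Hence
$$\langle\Omega,(1-\cos2\pi P)\Omega\rangle=\sum_p\langle\Omega_p,(1-\cos2\pi P)\Omega_p\rangle\le8\pi^2\eta^2+10\,\varepsilon^{-2}\nu^{-1/4}.$$
It remains to choose first $\eta$ small and then $\ell$ large.
\end{proof}

By Proposition \ref{coulomb}, the theorem applies to the unscreened Coulomb interaction on a tube of any fixed radius, for every coupling $g>0$, with $\kappa=cg$. For $N=0$, the quantity in (i) is the lattice counterpart of the binding energy studied in \cite{CDR}; we see that no density of pairs can bring it to zero. Statement (ii) covers armchair tubes, whose gap without interaction tends to zero as $L\to\infty$. The bound is uniform in the magnetic field, in qualitative agreement with \cite{De}. Statement (iii) is a local form of the Resta--Sorella criterion for an insulator \cite{RS}.

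Let us also say what is not proved. Our value of $\Delta$ is far below the predicted gaps, and the exponent $7$ has no physical meaning. The method needs equal dispersion laws for electrons and holes, and a screening length of at least $\ell_*$. It thus leaves out unequal masses and the purely on-site Hubbard interaction, and its constants are not uniform in a continuum limit. Finally, the gap concerns charged states only. Neutral excitations can be gapless under (H1) and (H2), and the position of the optical threshold inside the charge gap is a separate question.

\end{document}
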